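# Low-regularity and global well-posedness of the periodic dispersion-generalized Benjamin–Ono equation with weak dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<\alpha<1$ we prove that $u_t+\partial_x|D|^\alpha u=\partial_x(u^2)$ is locally well-posed in $H^s(\mathbb T)$ for $s>\max\{\frac34(1-\alpha),1-\frac54\alpha\}$. For every $\alpha$, this lowers the best known threshold by at least a quarter of a derivative. We also prove global well-posedness throughout the mass-subcritical range $\alpha>\frac12$, and in the energy space for $\alpha>\frac35$.

## 1. Introduction

We study real-valued solutions of
$$
\partial_tu+\partial_x|D|^\alpha u=\partial_x(u^2),\qquad u(0)=u_0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1.1}
$$
where $0<\alpha<1$ and $D=-i\partial_x$.

### Previous results

The classical theory [11, 12] gives local well-posedness in $H^s$ for $s>\frac32$. It also shows that the $H^s$ norm stays bounded as long as $\int\|u_x\|_\infty\,dt$ does. Jöckel [10] lowered the threshold to $s>\frac32-\alpha$. The best result known to us is due to Molinet, Pilod and Vento [15], who obtained
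$$
s>\begin{cases}\frac32-\frac{\alpha}{1-\alpha},&0<\alpha\le\frac13,\\[2pt] \frac32(1-\alpha),&\frac13\le\alpha\le\frac23,\\[2pt] 1-\frac34\alpha,&\frac23\le\alpha<1.\end{cases}
$$
They also proved global well-posedness for $\alpha>\frac23$, and in the energy space $H^{\alpha/2}$ for $\alpha>\frac45$. On the basis of the computations of Klein and Saut [13], global well-posedness is conjectured for all $\alpha>\frac12$; see [15, §1.2].

### New results

Put
$$
s_*(\alpha)=\max\Big\{\tfrac34(1-\alpha),\,1-\tfrac54\alpha\Big\}.
$$
The first entry is the larger one when $\alpha\ge\frac12$.

**Theorem 1.** *Let $0<\alpha<1$ and $s>s_*(\alpha)$. Then (1.1) is locally well-posed in $H^s(\mathbb T)$. That is, for each $R>0$ there is $T>0$ such that smooth data with $\|u_0\|_{H^s}<R$ have smooth solutions on $[0,T]$, and the solution map extends uniquely to a continuous map from $\{\|u_0\|_{H^s}<R\}$ to $C([0,T];H^s)$. Its values solve (1.1) in the sense of distributions.*

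**Theorem 2.** *Let $\frac12<\alpha<1$, $s>\frac34(1-\alpha)$ and $s\ge\frac\alpha2$. Then $T$ may be taken arbitrarily large in Theorem 1, and*
$$\|u(t)\|_{H^s}\le Ce^{Ct}\|u_0\|_{H^s},\qquad C=C(\alpha,s,\|u_0\|_{H^{\alpha/2}}).$$
*In particular, all smooth solutions are global when $\alpha>\frac12$, and (1.1) is globally well-posed in $H^{\alpha/2}(\mathbb T)$ when $\alpha>\frac35$.*

For every $\alpha$, Theorem 1 gains more than $\frac12$ derivative over [10] and at least $\frac14$ over [15]. It reaches below $H^1$ however weak the dispersion is, whereas the earlier thresholds tend to $\frac32$ as $\alpha\to0$. Theorem 2 proves the periodic case of the conjectured global existence.

As in [10], rough solutions are unique as limits of smooth solutions. We do not claim unconditional uniqueness or optimality of $s_*$. Unlike [15], we treat only the torus and the pure power symbol.

### Method

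At each frequency $N$, a normal form of large but finite order reduces the equation, and its linearization, to a paradifferential transport equation (§5). For that equation we build a parametrix whose phase is an explicit quadratic polynomial in $u$ (§4). Only Lipschitz bounds are available for the phase, but they suffice for Strichartz estimates (§3). Theorem 2 also uses a quartic modified energy (§7).

Several ideas come from earlier work:

- The phase descends from Tao's gauge transform [16] and its frequency-dependent versions for $\alpha>1$ [8, 1]. Ai and Liu [1] obtained the exponent $\frac34(1-\alpha)$ on the line for $1\le\alpha\le2$.
- Normal forms are combined with a gauge in [9], and iterated in [2, 7].
- Frequency-dependent subdivision of time is used as in [18, 3, 14], and the Whitney decomposition as in [17].
- The modified energies follow [5, 15]. Globalizing by a priori estimates below the well-posedness threshold is also the strategy of [15].

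## 2. Notation and multilinear blocks

Taking $2u$ as the unknown, we write the equation as
$$
u_t+i\omega(D)u=uu_x,\qquad \omega(\xi)=\xi|\xi|^\alpha.\tag{2.1}
$$
The mean is conserved, and $u(t,x+ct)+c$ is a solution whenever $u$ is. This transformation is continuous in $(u,c)\in C([0,T];H^s)\times\mathbb R$, so we assume that $u$ has mean zero. In all estimates, $u$ is a smooth solution on $[0,T]$ with $T\le1$.

The torus carries its probability measure, and $L^pL^q$ means $L^p_tL^q_x$. We write $\xi_{ij}=\xi_i+\xi_j$. Frequencies $H,K,L,M,N$ range over $\{1,2,4,\dots\}$. Let $\chi_K=\chi(\cdot/K)$ be even smooth cutoffs to $K/2\le|\xi|\le2K$ whose sum is $1$ on $|\xi|\ge1$. Put $f_K=P_Kf=\chi_K(D)f$, and let $f_{\le A}$ and $\chi_{\le A}$ denote the sums over $K\le A$.

Fix a sufficiently small $\varepsilon>0$ and set
$$
\theta=(1-2\alpha)_+,\quad \beta=\frac{1-\alpha+\theta}{8}+\varepsilon,\quad \gamma=\max\{2\beta,\tfrac14\},\quad s_0=\frac{1-\alpha}2+2\beta+\varepsilon .
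$$
Then
$$
s_0=s_*(\alpha)+3\varepsilon,\qquad 4\beta\ge\tfrac{1-\alpha}2,\qquad \tfrac78\le s_0+\alpha<1.\tag{2.2}
$$
We use the norms
$$
\|f\|_{S_N}=\|f\|_{L^\infty L^2}+N^{-\beta}\|f\|_{L^4L^4}+N^{-\gamma}\|f\|_{L^4L^\infty},\qquad \|f\|_{X^s}=\sup_KK^s\|f_K\|_{S_K},
$$
$$
\|F\|_{S_N'}=\inf_{F=F_1+F_2+F_3}\big(\|F_1\|_{L^1L^2}+N^\beta\|F_2\|_{L^{4/3}L^{4/3}}+N^\gamma\|F_3\|_{L^{4/3}L^1}\big).
$$

### Blocks

A smooth function $m(\xi_0,\dots,\xi_k)$ has *size $A$ at frequencies* $(K_0,\dots,K_k)$ if
$$
|\partial_{\xi_0}^{j_0}\cdots\partial_{\xi_k}^{j_k}m|\lesssim_{j}A\prod_iK_i^{-j_i}\quad\text{on the region } |\xi_i|\sim K_i .
$$
If $m$ is also supported in such a region, we call
$$
B_m(f_1,\dots,f_k)=\sum_{\xi_0+\dots+\xi_k=0}m(\xi)\hat f_1(\xi_1)\cdots\hat f_k(\xi_k)e^{-i\xi_0x}
$$
a *block* of order $k$ and size $A$. We perform only a bounded number of successive operations on blocks, so the implicit constants may change at each one.

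By Fourier inversion, $\int f_0\,B_m(f_1,\dots,f_k)\,dx$ is a superposition, of total mass $O(A)$, of integrals of products of translates of the $f_i$, each localized to frequency $\sim K_i$. Hölder's and Bernstein's inequalities therefore apply to blocks as they do to products.

Let $N_1\ge N_2\ge\cdots$ be the decreasing rearrangement of $K_0,\dots,K_k$. A nonzero block has $N_1\sim N_2$. Put $\Omega=\sum_i\omega(\xi_i)$.

**Lemma 3.** *Suppose that $k=2$, or that $k\ge3$ and $N_3\ge CN_4$ with $C$ sufficiently large. If $B_m$ has size $A$, then $B_{m/\Omega}$ is a block of size $A/(N_1^\alpha N_3)$.*

We call such blocks *nonresonant*. The other blocks of order at least three are *resonant*.

*Proof.* Relabel so that $|\xi_j|\sim N_j$, and put $\zeta=\sum_{j\ge3}\xi_j$. Then $|\zeta|\sim N_3$. If $N_1\gg N_3$, then on the hyperplane $\sum\xi_j=0$,
$$
\Omega=-\zeta\int_0^1\omega'(\xi_1+t\zeta)\,dt+\sum_{j\ge3}\omega(\xi_j).
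$$
On the support of $m$, the right side has size $N_1^\alpha N_3$ and modulus $\sim N_1^\alpha N_3$. We may therefore divide by it.

If $N_1\sim N_3$, then $\Omega$ has size $N_1^{1+\alpha}$. Since $\omega$ is strictly superadditive on $(0,\infty)$, homogeneity and continuity give $|\Omega|\sim N_1^{1+\alpha}$ where $|\sum\xi_j|\le cN_1$, provided $c$ is small and $C$ is large. Cut $m$ off smoothly to this set and divide. ∎

We record three more facts. First, the even function $(\omega(\xi_1)+\omega(\xi_2))/\xi_{12}$ has size $\max(K_1,K_2)^\alpha$. Near $\xi_{12}=0$ this is seen by writing it as $\int_0^1\omega'(\xi_1-t\xi_{12})\,dt$.

Second, suppose $\eta+\sum_{j=0}^k\xi_j=0$ and $I\subset\{0,\dots,k\}$. With $e_j$ the coordinate vectors,
$$
\sum_{j\in I}\xi_jm(\xi+\eta e_j)=\sum_{j\in I}\xi_j\big[m(\xi+\eta e_j)-m(\xi)\big]-\Big(\eta+\sum_{j\notin I}\xi_j\Big)m(\xi).\tag{2.3}
$$
If $|\eta|\sim H\ll K_j$ for all $j\in I$, the right side has size $A(H+\sum_{j\notin I}K_j)$.

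Third, suppose $uf_x$ is inserted in a slot of frequency $K$. We split both functions at frequency $cK$, with $c$ small, into low and high parts:
$$
uf_x=u^-f_x+u^+f^-_x+u^+f^+_x.\tag{2.4}
$$
In the second term, only frequencies $\sim K$ of $u$ contribute. In the third, the two frequencies are comparable and $\gtrsim K$. When $f=u$, the third term equals $\frac12\partial_x(u^+)^2$.

## 3. Strichartz estimates for Lipschitz phases

Fix a large $N$ and a real $\varphi\in C_c^\infty((\frac18,8))$ equal to $1$ on $[\frac14,4]$. For a function depending on a real parameter $n\in[N/16,16N]$, and a norm $X$ in the other variables, put
$$
[g]_X=\max_{0\le j\le4}\,\sup_n\|(N\partial_n)^jg\|_X .
$$
Let $h(t,x,n)$ be smooth, complex-valued and periodic in $x$. Assume
$$
[\operatorname{Re}h]_{L^\infty}+N^{-1}[h_x]_{L^\infty}+N^{-1-\alpha}[h_t]_{L^\infty}\le\delta,\tag{3.1}
$$
where $\delta=\delta(\alpha)$ is small. Define
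$$
\psi_n=e^{inx-it\omega(n)+h(t,x,n)},\qquad E(t)c=\sum_{n\in\mathbb Z}\varphi(n/N)c_n\psi_n(t,\cdot).
$$

**Lemma 4.** *Let $J\subset[0,T]$ be an interval.*

(a) *$E(t):\ell^2\to L^2$ is uniformly bounded. If $f$ has spectrum in $[N/4,4N]$, then $\|f\|_p\le2\|E(t)E(t)^*f\|_p$ for $1\le p\le\infty$.*

(b) *If $|t-t'|\le N^{-\alpha}$, then*
$$\|E(t)E(t')^*\|_{L^1\to L^\infty}\lesssim N^{\frac{1-\alpha}2}|t-t'|^{-\frac12}.$$
*If $|J|\le N^{-\alpha}$, then $\|Ec\|_{L^4_JL^\infty}\lesssim N^{\frac{1-\alpha}4}\|c\|_{\ell^2}$.*

(c) *$\|Ec\|_{L^4_JL^4}\lesssim(\log N)^{1/2}(|J|N^{1-\alpha})^{1/8}\|c\|_{\ell^2}$.*

*Proof.* Let $b$ be a smooth bump adapted to an interval of length $\mu$, where $1\le\mu\lesssim N$. Consider
$$
\mathcal K_b=\sum_nb(n)\varphi(n/N)^2\psi_n(t,x)\overline{\psi_n(t',x')}=\sum_n\tilde b(n)e^{i\Psi(n)}.
$$
By (3.1), $\tilde b$ is again such a bump, and
$$
\Psi(n)=n(x-x')-(t-t')\omega(n)+\operatorname{Im}\big(h(t,x,n)-h(t',x',n)\big).
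$$
Choose representatives with $d=|x-x'|\le\pi$, and put $t_*=|t-t'|$. For $j\le4$, the $j$-th derivative of the last term is $O(\delta N^{1-j}(d+N^\alpha t_*))$. Fix a large $C_1=C_1(\alpha)$ and then take $\delta$ small. There are two regimes, in which the following hold for $2\le j\le4$:

1. If $d\ge C_1N^\alpha t_*$, then $\operatorname{dist}(\Psi',2\pi\mathbb Z)\sim d$ and $|\Psi^{(j)}|\lesssim dN^{1-j}$.
2. Otherwise, $|\Psi''|\sim N^{\alpha-1}t_*$ and $|\Psi^{(j)}|\lesssim N^{1+\alpha-j}t_*$.

Suppose that on the interval supporting $\tilde b$ we have $\operatorname{dist}(\Psi',2\pi\mathbb Z)\gtrsim\rho$ and $|\Psi^{(j)}|\lesssim\rho\mu^{1-j}$ for $2\le j\le4$. Then Poisson summation and three integrations by parts give
$$
|\mathcal K_b|\lesssim\mu(1+\mu\rho)^{-3}.\tag{3.2}
$$

(a) Take $t=t'$, replace $h$ by $\vartheta h$, and differentiate in $\vartheta\in[0,1]$. This multiplies the amplitude by a symbol in $n$ of size $\delta(1+Nd)$. By (3.2), the kernel of $E(t)E(t)^*-\varphi(D/N)^2$ is $O(\delta N(1+Nd)^{-2})$. This operator thus has norm $O(\delta)$ on every $L^p$, which proves (a).

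(b) In regime 1, (3.2) gives the bound $N(Nd)^{-1/2}\lesssim N^{(1-\alpha)/2}t_*^{-1/2}$. In regime 2, we use van der Corput's test [6, Theorem 2.2]: an exponential sum of length $O(N)$ with $|\Psi''|\sim\Lambda$ is $O(N\Lambda^{1/2}+\Lambda^{-1/2})$. Here $\Lambda=N^{\alpha-1}t_*\le N^{-1}$, and the amplitude is handled by partial summation. This proves the kernel bound. The second assertion follows by $TT^*$ and the Hardy–Littlewood–Sobolev inequality.

(c) Let $I,I'$ be intervals of length $\mu$ whose distance is between $\mu$ and $2\mu$. Put $v=\mu N^{\alpha-1}$ and $c_I=1_Ic$. We claim that
$$
\|Ec_I\cdot Ec_{I'}\|^2_{L^2_JL^2}\lesssim(|J|+v^{-1})\|c_I\|^2\|c_{I'}\|^2.\tag{3.3}
$$
By subdividing $J$, it suffices to treat $v|J|\ll1$.

Take bumps $b,b'$ equal to $1$ on $I,I'$ and supported in their $\mu/4$-neighbourhoods. Apply $TT^*$ and Schur's test to the map
$$
(c_{nn'})\in\ell^2(\mathbb Z^2)\longmapsto\sum c_{nn'}\,b(n)b'(n')\varphi(n/N)\varphi(n'/N)\psi_n\psi_{n'}.
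$$
It remains to show that $\iint|\mathcal K_{b^2}\mathcal K_{b'^2}|\,dx'dt'\lesssim v^{-1}$, uniformly in $(t,x)$.

Regime 1 contributes at most
$$
C\mu^2N^{-\alpha}\int_0^\pi y(1+\mu y)^{-3}\,dy\lesssim N^{-\alpha}\lesssim v^{-1}.
$$
In regime 2, fix $n_0\in I\cap[N/8,8N]$ and put $\rho_0=\operatorname{dist}(\Psi'(n_0),2\pi\mathbb Z)$. The images under $\Psi'$ of the two supporting intervals are separated by $\gtrsim vt_*$. They lie in a common interval of length $O(vt_*)\le1$. On at least one of the two intervals, therefore, $\operatorname{dist}(\Psi',2\pi\mathbb Z)\gtrsim\rho_0+vt_*$. By (3.2),
$$
|\mathcal K_{b^2}\mathcal K_{b'^2}|\lesssim\mu^2(1+\mu\rho_0+\mu vt_*)^{-3}.
$$
The map $x'\mapsto\Psi'(n_0)\bmod2\pi$ is a circle diffeomorphism with derivative $-1+O(\delta)$. The integral is thus $O(\mu^2\mu^{-1}(\mu v)^{-1})=O(v^{-1})$, which proves (3.3).

Now choose a dyadic $\mu_0\ge1$ with $\mu_0\sim(N^{1-\alpha}/|J|)^{1/2}$. Apply a Whitney decomposition to $(Ec)^2$, stopped at scale $\mu_0$. For the separated pairs, the constant in (3.3) is $O((|J|N^{1-\alpha})^{1/2})$. The remaining pairs are equal or adjacent intervals of length $\mu_0$. For them, (a) and $\|Ec_I\|_\infty\lesssim\mu_0^{1/2}\|c_I\|$ give the constant $|J|\mu_0$, which has the same size. Sum by Cauchy–Schwarz at each of the $O(\log N)$ scales. ∎

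We need two consequences. First, for time-dependent coefficients,
$$
\|E(t)c(t)\|_{S_N}\lesssim\|c\|_{L^\infty\ell^2}+N^{-\theta-\varepsilon}\|c'\|_{L^1\ell^2}.\tag{3.4}
$$
To see this, put $m=N^{\theta+\varepsilon}$. Divide $[0,T]$ into $O(m)$ intervals of length at most $1/m$, each carrying at most $1/m$ of $\int\|c'\|$. Apply Lemma 4 and Minkowski's inequality on each, subdividing further to length $N^{-\alpha}$ when using (b). Summing fourth powers gives the constants
$$
(\log N)^{1/2}(mN^{1-\alpha})^{1/8}\lesssim N^\beta,\qquad (m+N^\alpha)^{1/4}N^{(1-\alpha)/4}\lesssim N^\gamma .
$$

Second, for any unitary $U$ on $\ell^2$, the function $c(t)=\int_0^tUE(t')^*F(t')\,dt'$ satisfies
$$
\|c\|_{L^\infty\ell^2}+\|E(t)c(t)\|_{S_N}\lesssim\|F\|_{S_N'}.\tag{3.5}
$$
This follows from (3.4) with constant $c$, duality, and the Christ–Kiselev lemma [4]. That lemma states that an integral operator bounded from $L^p_t$ to $L^q_t$, with $p<q$, remains bounded when its kernel is restricted to $t'<t$.

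## 4. The paradifferential equation

Fix a small $c_0=c_0(\alpha,\varepsilon)>0$. Let $\omega_N$ be $\omega$ multiplied by a real smooth cutoff to $\xi\sim N$ which equals $1$ on $[N/32,32N]$. Put
$$
a=u_{\le c_0N},\qquad \mathcal P=\partial_t+i\omega_N(D)-a\partial_x-\tfrac12a_x .
$$
The spatial part of $\mathcal P$ is skew-adjoint. We write $A\lessapprox B$ for $A\le C(R)(\log N)^CB$, where $R$ is the assumed bound on $u$.

**Lemma 5.** *Suppose $\|u\|_{X^{s_0}}\le R$ and $N\ge N_0(R)$. There is a phase $h$ satisfying (3.1) such that $\mathcal P\psi_n=(r_1+r_2)\psi_n$, with*
$$
[r_1]_{L^1L^\infty}\le N^{\theta+\varepsilon},\qquad [r_2]_{L^2L^2}\le N^{-2\beta-\varepsilon}.
$$

*Proof.* **Step 1: the equation for the phase.** Write $\omega_N(D)f(x)=\int_{\mathbb R}G(y)f(x+y)\,dy$. Then $\int|G(y)||y|^j\,dy\lesssim N^{1+\alpha-j}$. With $z=h(x+y)-h(x)$, direct computation gives
$$
r:=\psi_n^{-1}\mathcal P\psi_n=\mathcal Lh-ina-\tfrac12a_x-ah_x+Q_2(h)+Q_3(h),\tag{4.1}
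$$
where $\mathcal L=\partial_t+i(\omega_N(n+D)-\omega(n))$ and
$$
Q_2(h)=\frac i2\int G(y)e^{iny}z^2\,dy,\qquad Q_3(h)=i\int G(y)e^{iny}\Big(e^z-1-z-\frac{z^2}2\Big)dy .
$$
Under (3.1), $\operatorname{Re}z$ is bounded. Taylor's formula then gives, at each time,
$$
[Q_j(h)]_{L^\infty_x}\lesssim N^{1+\alpha-j}[h_x]_{L^\infty_x}^j,\qquad j=2,3.\tag{4.2}
$$
The corresponding bilinear bound holds for $Q_2$.

**Step 2: construction.** Set
$$
p_1(\xi)=\frac{(n+\xi/2)\chi_{\le c_0N}(\xi)}{\int_0^1\omega'(n+t\xi)\,dt-|\xi|^\alpha},\qquad h_1=D^{-1}p_1(D)u .
$$
By (2.1),
$$
\mathcal Lh_1=ina+\tfrac12a_x+\tfrac i2p_1(D)(u^2).\tag{4.3}
$$
Let $\tilde\chi=\chi_{\le16c_0N}$ and $\tilde a=\tilde\chi(D)u$, and define
$$
r_2=\tfrac i2p_1(D)(u^2-\tilde a^2),\qquad q=\tfrac i2p_1(D)(\tilde a^2)+Q_2(h_1)-a\partial_xh_1 .
$$
The expression $q$ is quadratic in $u$. Its symbol is $i\mathfrak q$, where
$$
\begin{aligned}
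\mathfrak q={}&\tfrac12p_1(\xi_{12})\tilde\chi(\xi_1)\tilde\chi(\xi_2)-\chi_{\le c_0N}(\xi_1)p_1(\xi_2)\\
&+\tfrac12p_1(\xi_1)p_1(\xi_2)\int_0^1\!\!\int_0^1\omega''(n+t_1\xi_1+t_2\xi_2)\,dt_1dt_2 .
\end{aligned}
$$
Since $\mathfrak q$ is real, the spatial mean $\langle q\rangle=i\sum\mathfrak q(\xi,-\xi)|\hat u(\xi)|^2$ is purely imaginary. Put $h_0=-\int_0^t\langle q\rangle\,dt'$ and
$$
p_2=\frac{-\mathfrak q}{\int_0^1\omega'(n+t\xi_{12})\,dt-\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_{12}}},\qquad
h_2=\sum_{\xi_{12}\ne0}\frac{p_2}{\xi_{12}}\hat u(\xi_1)\hat u(\xi_2)e^{i\xi_{12}x}.
$$
For small $c_0$, the denominators of $p_1$ and $p_2$ are $\sim N^\alpha$ on the supports of the numerators.

Regard $h_2$ as a bilinear operator, and let $\dot h_2=h_2(uu_x,u)+h_2(u,uu_x)$. Then $\mathcal L(h_0+h_2)=-q+\dot h_2$. For $h=h_0+h_1+h_2$, we conclude that $r=r_1+r_2$ with
$$
r_1=\dot h_2+Q_2(h)-Q_2(h_1)-a\partial_xh_2+Q_3(h).
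$$

**Step 3: verification of (3.1).** In this step we use only
$$
\|u_K\|_{L^\infty L^2}\le RK^{(\alpha-1)/2}.\tag{4.4}
$$
Bernstein's inequality and (2.1) give
$$
\|u_K\|_\infty\lesssim_RK^{\alpha/2},\qquad \|P_K(u^2)\|_2\lesssim_RK^{\alpha-1/2},\qquad \|\partial_tu_K\|_2\lesssim_RK^{(1+3\alpha)/2}.
$$
The symbols $p_1$ and $p_2$ have sizes $N^{1-\alpha}$ and $N^{1-2\alpha}$, also after applying $(N\partial_n)^j$.

Their odd parts under $\xi\mapsto-\xi$ are smaller by a factor $K/N$, where $K$ is the largest input frequency. Indeed, both symbols are built from even functions of $\xi$ and smooth functions of $(n/N,\xi/N)$. Replacing $\xi/N$ by $0$ in the latter yields an even symbol, with an error of relative size $K/N$. Since $u,p_1,p_2$ are real, only these odd parts contribute to $\operatorname{Re}h_1$ and $\operatorname{Re}h_2$.

A block of size $A/L$ at frequencies $(L,K_1,K_2)$ maps $L^2\times L^2$ to $L^\infty$ with norm $O(AK^{-1}(K_1K_2)^{1/2})$. To check this, apply Bernstein's inequality to the inputs if $L\sim K$, and to the output if $L\ll K$. We obtain the following bounds in $[\cdot]_{L^\infty}$, in the sense of $\lessapprox$:

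| | $\operatorname{Re}h_j$ | $\partial_xh_j$ | $\partial_th_j$ |
|---|---|---|---|
| $j=0$ | $0$ | $0$ | $N$ |
| $j=1$ | $N^{-\alpha/2}$ | $N^{1-\alpha/2}$ | $N^{1+\alpha/2}$ |
| $j=2$ | $N^{-\alpha}$ | $N^{1-\alpha}$ | $N$ |

Thus both $h$ and $h_1$ satisfy (3.1) for $N\ge N_0(R)$.

**Step 4: the errors.** Only products $u_Hu_{H'}$ with $H\sim H'\gtrsim N$ contribute to $r_2$. The $L^4L^4$ bounds give
$$
[r_2]_{L^2L^2}\lessapprox N^{1-\alpha+2\beta-2s_0}=N^{-2\beta-2\varepsilon}.
$$

For $r_1$, put $\nu=\frac13(2\alpha-1)_+$, so that $1-2\alpha+3\nu=\theta$. The definitions and (2.2) imply
$$
\gamma-s_0\le\nu,\qquad \tfrac12+2\beta-2s_0\le2\nu,\qquad 1+2\beta-3s_0\le3\nu.\tag{4.5}
$$
Let
$$
Y(t)=\sum_{K\lesssim N}\|u_K\|_\infty+\max_{K\lesssim N}\|P_K(u^2)\|_\infty^{1/2}.
$$
Step 3 gives $Y\lesssim_RN^{\alpha/2}$. The first two inequalities in (4.5) give $\|Y\|_{L^4}\lessapprox N^\nu$. Here the contribution of frequencies $H\gg N$ to $\|P_K(u^2)\|_{L^2L^\infty}$ is bounded by $CN^{1/2}\sum_{H\gtrsim N}\|u_H\|_{L^4L^4}^2$.

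At each time,
$$
[\partial_xh_1]_{L^\infty_x}\lessapprox N^{1-\alpha}Y,\qquad [\partial_xh_2]_{L^\infty_x}\lessapprox N^{1-2\alpha}Y^2\lessapprox N^{1-\alpha}Y .
$$
By (4.2), $[r_1-\dot h_2]_{L^\infty_x}\lessapprox N^{1-2\alpha}Y^3$. The time integral of this bound is $\lessapprox N^\theta$.

It remains to estimate $\dot h_2$. Decompose $h_2$ into $O(\log^3N)$ blocks at frequencies $(L,K_1,K_2)$, of size $N^{1-2\alpha}/L$, and let $K=\max(K_1,K_2)$. If $L\sim K$, writing $uu_x=\frac12\partial_x(u^2)$ again gives the bound $N^{1-2\alpha}Y^3$.

If $L\ll K$, then $K_1\sim K_2$. Use (2.4) in both slots, and combine the two terms containing $u^-u_x$ by (2.3) with $I=\{1,2\}$. The resulting trilinear blocks are of two kinds.

- Blocks of size $N^{1-2\alpha}$ with all frequencies $\lesssim N$. These are bounded by $N^{1-2\alpha}Y^3$.
- Blocks of size $N^{1-2\alpha}H/L$ with input frequencies $\sim(M,M,H)$, where $H\lesssim\min(M,N)$. Bernstein's inequality from $L^1_x$ bounds their $L^1L^\infty$ norms by
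$$
CN^{1-2\alpha}H\|u_{\sim H}\|_{L^\infty L^2}\|u_{\sim M}\|_{L^4L^4}^2\lesssim_RN^{1-2\alpha}H^{1-s_0}M^{2\beta-2s_0}.
$$

Summing and using the last inequality in (4.5) gives $[r_1]_{L^1L^\infty}\lessapprox N^\theta$. Enlarging $N_0(R)$ finishes the proof. ∎

**Proposition 6.** *Suppose $\|u\|_{X^{s_0}}\le R$ and $N\ge N_0(R)$. Every smooth $f$ with spectrum in $[N/4,4N]$ satisfies*
$$
\|f\|_{S_N}\lesssim\|f(0)\|_2+\|\mathcal Pf\|_{S_N'},
$$
*with a constant independent of $R$, $N$ and $T$.*

*Proof.* Cut $r$ off smoothly in $n$ and expand it in a Fourier series. On the support of $\varphi(n/N)$ this gives
$$
r=\sum_{l\in\mathbb Z}r^{(l)}(t,x)e^{iln/(4N)},\qquad \sum_l\|r^{(l)}\|_X\lesssim[r]_X,
$$
and likewise for $r_1$ and $r_2$. Let $U_l$ be multiplication by $e^{-iln/(4N)}$ on $\ell^2$. Put $F=\mathcal Pf$ and $c(t)=E(t)^*f(t)$. By skew-adjointness,
$$
c'=E^*F+\sum_lU_lE^*\big(\overline{r^{(l)}}f\big).\tag{4.6}
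$$

Apply (3.5) to the time integrals of the terms containing $F$ and $r_2$, using
$$
\|\overline{r_2^{(l)}}f\|_{S_N'}\le N^{2\beta}\|r_2^{(l)}\|_{L^2L^2}\|f\|_{S_N}.
$$
The rest of $c$ has derivative bounded in $L^1\ell^2$ by $CN^{\theta+\varepsilon}\|f\|_{L^\infty L^2}$, and we apply (3.4) to it. Lemma 4(a) now gives
$$
\|f\|_{S_N}\lesssim\|f\|_{L^\infty L^2}+\|F\|_{S_N'}+N^{-\varepsilon}\|f\|_{S_N}.
$$
Absorb the last term, and combine the result with the energy inequality
$$\|f\|_{L^\infty L^2}^2\le\|f(0)\|_2^2+2\|F\|_{S_N'}\|f\|_{S_N}.\qquad∎$$

## 5. The normal form

We treat the equation and its linearization together through
$$
w_t+i\omega(D)w=uw_x.\tag{5.1}
$$
This equation is solved by $u$ itself. It is also solved by a suitable primitive of any mean-zero solution of the linearization of (2.1).

Set $\kappa=0$ if $2\beta\ge\frac14$, and $\kappa=2\beta$ otherwise. In the second case, $\gamma=\frac14$ and $\alpha>\frac13$. Put
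$$
\lambda=4\beta-\kappa+\varepsilon,\qquad \sigma_0=s_0+\alpha-\kappa-\varepsilon .
$$
Then
$$
\lambda\ge2\beta+\varepsilon\ge\kappa+\varepsilon,\qquad \alpha+\lambda\ge\gamma+\varepsilon,\qquad \tfrac12<\sigma_0<1,\qquad s_0+\sigma_0=1+\lambda.\tag{5.2}
$$

**Proposition 7.** *Let $w$ be a smooth real solution of (5.1). Assume one of the following:*

- **(N)** *$w=u$ and $\sigma=s\in[s_0,\frac32]$;*
- **(L)** *$s=s_0$ and $\sigma=\sigma_0$.*

*If $\|u\|_{X^s}\le R$, then for all $N$,*
$$
\|w_N\|_{S_N}\le C\|w_N(0)\|_2+C(R)N^{-\sigma-\varepsilon/2}\|w\|_{X^\sigma},\tag{5.3}
$$
*where $C$ is independent of $R$.*

*Proof.* We may assume $N\ge N_0(R)$. Put $\tau=\sigma-s$ and $g=s+\alpha-\frac12$. In both cases,
$$
\tau\ge0,\qquad \alpha-\tau\ge\kappa+\varepsilon,\qquad g\ge\kappa+\varepsilon.\tag{5.4}
$$
We consider blocks with output frequency $K_0=N$. One input is $w$, and we call its frequency $W$. All other inputs are $u$. The starting block is $P_N^+w$, the positive-frequency part of $w_N$, which has order one and size one.

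**Step 1: the children of a block.** Let $B_m$ have size $A$ and output spectrum in $[N/4,4N]$. Every input $f_j$ solves (5.1), so
$$
\mathcal PB_m=-iB_{m\Omega}+\sum_{j=1}^kB_m(\dots,u\partial_xf_j,\dots)-a\partial_xB_m-\tfrac12a_xB_m.\tag{5.5}
$$
We decompose everything after the first term into blocks of order $k+1$, called the *children* of $B_m$. They are of two types.

- **Insertion.** One frequency $H\lesssim N_1$ is added, the others remaining comparable to what they were. The size is $AH$. The new frequency of $w$ is either $W'\sim W$ or $W'=H\lesssim W$. In the latter case we say that $w$ *moves*.
- **Splitting.** An input frequency $K$ is replaced by two frequencies $\sim H\gg K$. If that input is $u$, the size is $AK$; this always applies in case (N). If it is $w$ in case (L), the size is $AH$ and $W'\sim H$.

To obtain this decomposition, apply (2.4) in each slot. For fixed $H$, collect the terms $u_H\partial_xf_j$ with $H\le cK_j$. Include $-u_H\partial_xB_m$ if $H\le c_0N$. Their total symbol is $i\chi_H(\eta)$ times the left side of (2.3), and $K_j\lesssim H$ for every $j\notin I$. They therefore form an insertion.

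The terms $u^+\partial_xf_j^-$ and $a_xB_m$ also give insertions. The term $u^+\partial_xf_j^+$ gives insertions when its frequencies are $\sim K_j$, and splittings otherwise. When $f_j=u$, we first write this term as $\frac12\partial_x(u^+)^2$.

By (5.5) and Lemma 3, a nonresonant child $B_{m'}$ can be cancelled by adding the *corrector* $B_{m'/(i\Omega)}$, at the cost of producing the children of that corrector. We iterate this a bounded number of times, as specified in Step 6. Each iteration enlarges the output spectrum by at most $2c_0N$. For small $c_0$, all output spectra therefore stay in $[N/4,4N]$.

**Step 2: weights.** Assign to a block the weight
$$
\mathcal E=A\Big(\frac NW\Big)^\tau N^{s+\frac12}N_1^{-1}\prod_{j=1}^kK_j^{\frac12-s}\ \sim\ A\Big(\frac NW\Big)^\tau N^s\prod_{j=1}^kK_j^{-s}\prod_{j\ge3}N_j^{\frac12}.
$$
The starting block has $\mathcal E\sim1$. Until Step 7, norms of blocks are stated with the common factor $C(R)N^{-\sigma}\|w\|_{X^\sigma}$ omitted. For $k\ge2$,
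$$\|B\|_{S_N'}\lesssim\mathcal E\,N_3^{\gamma-\frac12},\tag{5.6}$$
$$\|B\|_{S_N'}\lesssim\mathcal E\,N_1^{2\beta}N_3^{-\frac12},\tag{5.7}$$
$$\|B\|_{S_N'}\lesssim\mathcal E\,N_3^{4\beta-1}(N_1/N_3)^\kappa\qquad\text{if }N_3\sim N_4,\tag{5.8}$$
$$\|B\|_{S_N}\lesssim\mathcal E\,(N_1/N)^\gamma.\tag{5.9}$$

For the first three bounds, pair $B$ with a test function and order all $k+1$ factors by frequency. Apply Hölder's inequality as follows.

- For (5.6), put the first two factors in $L^\infty L^2$ and the third in $L^4L^\infty$.
- For (5.7), put the first two in $L^4L^4$ and the third in $L^\infty L^2$.
- For (5.8) with $\kappa=2\beta$, put the first four in $L^4L^4$.
- For (5.8) with $\kappa=0$, put the first two in $L^\infty L^2$ and the next two in $L^4L^\infty$. In this case $\gamma=2\beta$.

All remaining factors are put in $L^\infty L^\infty$ by Bernstein's inequality.

For (5.9), if $N_1\sim N$, measure the highest input in the required norm and the others in $L^\infty L^\infty$. If $N_1\gg N$, the two highest frequencies belong to inputs. Measure one of them in the required norm and the other in $L^\infty L^2$. Bernstein's inequality at the output then costs the factor $N^{1/2}$, which is included in $\mathcal E$.

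**Step 3: the weight of a child.** Primes refer to the child. Put $H_*=\min(H,N_1)$, and set $N_3=0$ for the starting block. Then
$$
N_1'\sim\max(N_1,H),\qquad N_3'\sim\max(N_3,H_*)\lesssim N_1,\qquad H_*/H\sim N_1/N_1'.
$$
For an insertion,
$$
\mathcal E'\sim\mathcal E\,H^{\frac32-s}(W/W')^\tau.\tag{5.10}
$$
For a splitting, put $b=s+\frac12$ in case (N) and $b=\sigma-\frac12$ in case (L). Then $b\ge\max(0,\sigma-\frac12)$ and $b+s-\frac12\ge\lambda$. The definition of the weight gives
$$
\mathcal E'\lesssim\mathcal E\,H^{\frac32-s}\Big(\frac KH\Big)^b\frac{H_*}H\lesssim\mathcal E\,H_*^{\frac32-s}\Big(\frac K{H_*}\Big)^b\Big(\frac{N_1}{N_1'}\Big)^\lambda.\tag{5.11}
$$
Since $s\le\sigma\le\frac32$, every child satisfies
$$
\mathcal E'\lesssim\mathcal E\,(N_3')^{\frac32-s}\,\Gamma\,(N_1/N_1')^\lambda,\tag{5.12}
$$
where $\Gamma=(N_1/N_3')^\tau$ if $w$ moves, and $\Gamma=1$ otherwise.

**Step 4: correctors.** By Lemma 3, the corrector of a nonresonant child has weight $\mathcal E''=\mathcal E'/((N_1')^\alpha N_3')$. By (5.12) and (5.4),
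$$
\mathcal E''\lesssim\mathcal E\,(N_3')^{-g}\Big(\frac{N_3'}{N_1}\Big)^{\alpha-\tau}\Big(\frac{N_1}{N_1'}\Big)^{\alpha+\lambda}\lesssim\mathcal E\,N_1^{-\kappa-\varepsilon}\Big(\frac{N_1}{N_1'}\Big)^{\alpha+\lambda}.\tag{5.13}
$$
By induction, a corrector of order $k\ge2$ satisfies
$$
\mathcal E\lesssim N^{-(k-1)\varepsilon}(N/N_1)^{\alpha+\lambda}.\tag{5.14}
$$
By (5.9) and (5.2), its $S_N$ norm is $O(N_1^{-\varepsilon})$.

Every such corrector also satisfies
$$
\mathcal E\lesssim N_3^{\frac12-s}N_1^{-\alpha}(N_1/V)^\tau,\qquad V=\max(W,N_3).\tag{5.15}
$$
This follows from (5.12), because the parent has weight $O(1)$, and because $V\sim N_3$ if $w$ has just moved.

**Step 5: resonant children.** The parent of a resonant child has order at least two, so it satisfies (5.15). We claim that
$$
\mathcal E'\lesssim(N_3')^{2-s-\sigma}N_1^{\tau-\alpha}(N_1/N_1')^\lambda.\tag{5.16}
$$

For an insertion, $H\lesssim N_3'\sim N_4'\lesssim N_3$. Thus (5.10) gives $\mathcal E'\lesssim\mathcal EN_3^{3/2-s}(V/N_3)^\tau$, and (5.15) yields (5.16).

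For a splitting, we must have $K\lesssim N_3$. Otherwise $N_4'\le N_3\ll K\lesssim N_3'$, and the child would be nonresonant. Considering $H_*\le N_3$ and $H_*>N_3$ separately, we obtain from (5.11)
$$
\mathcal E'\lesssim\mathcal E\,(N_3')^{\frac32-s}(N_3/N_3')^b(N_1/N_1')^\lambda .
$$
By (5.15), $\mathcal E\lesssim N_3^{1/2-\sigma}N_1^{\tau-\alpha}$. Since $b\ge\sigma-\frac12$, (5.16) follows.

By (5.8) and (5.16), the $S_N'$ norm of a resonant child is at most a constant times
$$
(N_3')^{1-\alpha+4\beta-2s}\Big(\frac{N_3'}{N_1}\Big)^{\alpha-\tau-\kappa}\Big(\frac{N_1}{N_1'}\Big)^{\lambda-\kappa}\lesssim(N_1')^{-\varepsilon}.
$$
Here we used $2s\ge1-\alpha+4\beta+2\varepsilon$, (5.2) and (5.4). Resonant children are never cancelled.

**Step 6: termination.** Call a corrector *final* if $\mathcal E\lesssim N_1^{-\alpha-\lambda-\kappa}$. In both (N) and (L) we have $(N_3')^{1-s}\Gamma\lesssim N_1^{1-s_0}$, because $s_0,\sigma_0<1$. By (5.7) and (5.12), every child of a final corrector has $S_N'$ norm at most a constant times
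$$
\mathcal E\,N_1^{1-s_0+2\beta}(N_1/N_1')^{\lambda-2\beta}\lesssim(N_1')^{-\varepsilon}.
$$
The last inequality uses $\alpha+\lambda+\kappa=\alpha+4\beta+\varepsilon\ge1-s_0+2\beta+\varepsilon$, which follows from (2.2). We leave all children of final correctors uncancelled.

Choose $k_0\ge2$ with $(k_0-1)\varepsilon\ge\alpha+\lambda$, and cancel all nonresonant children of order at most $k_0$. By (5.14), correctors of order $k_0$ have $\mathcal E\lesssim N_1^{-\alpha-\lambda}$. If $\kappa=0$, they are final and the construction stops.

Suppose $\kappa=2\beta$, so that $\gamma=\frac14$ and $\lambda=\kappa+\varepsilon$. Consider a nonresonant child of a corrector of order $k_0$. Unless it is a splitting with $H>N_1$, we have $N_1'\sim N_1$. We then cancel it, and its corrector is final by (5.13).

For a splitting with $H>N_1$, we have $N_3'\sim N_1$, and (5.13) gives
$$\mathcal E''\lesssim N_1^{-g}(N_1')^{-\alpha-\lambda}.$$
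If $(N_1')^\kappa\le N_1^g$, we cancel the child, and its corrector is again final. Otherwise we leave the child uncancelled. By (5.6) and (5.12), its $S_N'$ norm is at most a constant times
$$
N_1^{\frac54-s-\alpha}(N_1')^{-\kappa-\varepsilon}\le N_1^{\frac74-2(s+\alpha)}(N_1')^{-\varepsilon}\le(N_1')^{-\varepsilon},
$$
since $s+\alpha\ge\frac78$.

**Step 7: conclusion.** Let $f$ be $P_N^+w$ plus all the correctors. By (5.5), $\mathcal Pf$ is the sum of the uncancelled children. All these sums converge because $u$ and $w$ are smooth.

Every block has order at most $k_0+2$, and all frequencies of its ancestors are bounded by a constant times its own $N_1$. Hence there are $O((\log N_1)^C)$ blocks with a given $N_1\ge N$. Summing Steps 4–6 and restoring the omitted factor gives
$$
\|f-P_N^+w\|_{S_N}+\|\mathcal Pf\|_{S_N'}\le C(R)N^{-\sigma-\varepsilon/2}\|w\|_{X^\sigma}.
$$
Proposition 6 and $w_N=2\operatorname{Re}P_N^+w$ now give (5.3). ∎

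## 6. Proof of Theorem 1

Choose $\varepsilon$ so that $s_0\le s$. We first use Proposition 7 with regularity $s_0$ for $u$. In both cases,
$$
\|P_N(uw_x)\|_{L^\infty L^2}\lesssim N^2\|u\|_{X^{s_0}}\|w\|_{X^\sigma}.
$$
In case (N) this uses $uu_x=\frac12(u^2)_x$, and in case (L) it uses $s_0+\sigma_0>1$. If $\|u\|_{X^{s_0}}\le R$, Duhamel's formula and Bernstein's inequality therefore give
$$
\|w_N\|_{S_N}\lesssim(1+T^{1/4}N^{1/2})\big(\|w_N(0)\|_2+TN^2R\|w\|_{X^\sigma}\big).
$$
Use (5.3) above a sufficiently large frequency depending on $R$, and this estimate below that frequency. For $T\le T(R)$ the terms containing $\|w\|_{X^\sigma}$ can be absorbed, so
$$
\|w\|_{X^\sigma}\le C\|w(0)\|_{H^\sigma},\tag{6.1}
$$
with $C$ independent of $R$.

**A priori bounds.** Take $w=u$ in (6.1). A continuity argument in $T$ gives $\|u\|_{X^{s_0}}\lesssim\|u_0\|_{H^{s_0}}$ up to a time depending only on $\|u_0\|_{H^{s_0}}$, as long as the smooth solution exists.

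For $s'\in[s_0,\frac32]$, estimate (5.3) upgrades a bound in $X^{s'}$ to a bound in $X^{\min(s,s'+\varepsilon/2)}$, in terms of $\|u_0\|_{H^s}$ and on the same time interval. For smooth data, the same iteration reaches $X^{3/2+\varepsilon/2}$ in finitely many steps. This controls $\|u_x\|_\infty$, so the smooth solution exists on the whole interval.

If $s>\frac32$, the iteration bounds $\|u_x\|_\infty$ in terms of $\|u_0\|_{H^s}$, and the classical theory completes the proof. Assume now that $s\le\frac32$. Then (5.3) gives
$$
\|u_N\|_{L^\infty L^2}\le C\|P_Nu_0\|_2+C(\|u_0\|_{H^s})N^{-s-\varepsilon/2}.\tag{6.2}
$$

**Differences.** Let $u_0,\tilde u_0$ be smooth mean-zero data in a fixed ball of $H^s$, with solutions $u,\tilde u$. For $0\le\vartheta\le1$, let $u^\vartheta$ be the solution with data $(1-\vartheta)u_0+\vartheta\tilde u_0$. These solutions exist on a common interval and are bounded in every $H^k$, uniformly in $\vartheta$. Classical energy estimates then show that they are $C^1$ in $\vartheta$.

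After adding a function of time, $w=\partial_x^{-1}\partial_\vartheta u^\vartheta$ solves (5.1) with coefficient $u^\vartheta$. Apply (6.1) in case (L) and integrate in $\vartheta$. This gives
$$
\sup_NN^{\sigma_0-1}\|P_N(u-\tilde u)\|_{L^\infty L^2}\lesssim\|u_0-\tilde u_0\|_{H^{\sigma_0-1}}.\tag{6.3}
$$

Let a sequence of smooth data converge in $H^s$. By (6.3), each dyadic piece of the solutions converges in $C([0,T];L^2)$. By (6.2), their high-frequency tails are uniformly small in $C([0,T];H^s)$. The solutions therefore converge in $C([0,T];H^s)$, and the limit does not depend on the approximating sequence. Since $s>0$, the limit solves the equation in distributions.

Estimates (6.2) and (6.3) pass to the limit, and the same argument proves continuity of the extended map. ∎

## 7. Proof of Theorem 2

Let $\alpha>\frac12$. Smooth solutions of (2.1) conserve
$$
\int u^2\qquad\text{and}\qquad\int\Big(\tfrac12(|D|^{\alpha/2}u)^2-\tfrac16u^3\Big).
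$$
We have $\|u\|_3^3\lesssim\|u\|_2^{3-1/\alpha}\|u\|_{H^{\alpha/2}}^{1/\alpha}$ and $1/\alpha<2$. It follows that
$$
\|u_K(t)\|_2\le RK^{-\alpha/2}\tag{7.1}
$$
throughout the lifespan, with $R$ depending only on $\|u_0\|_{H^{\alpha/2}}$.

Put $Z(t)=\sum_K\|u_K(t)\|_\infty$. We will use the elementary bounds
$$
\|P_K(u^2)\|_\infty\lesssim Z^2,\qquad \|P_K(u^2)\|_2\lesssim Z\sum_{H\gtrsim K}\|u_H\|_2.\tag{7.2}
$$

**Lemma 8.** *There is $T(R)>0$ such that (7.1) implies $\|Z\|_{L^4(0,T)}\le1$ for $T\le T(R)$.*

*Proof.* Fix $N\ge N_0(R)$. Let $f$ be $P_N^+u$ plus the correctors of order two from §5, case (N). Each of these has size $N_1^{-\alpha}$. By (7.1),
$$
\|f\|_{L^\infty L^2}\lesssim_RN^{-\alpha/2},\qquad \|f-P_N^+u\|_{L^\infty L^\infty}\lessapprox N^{1-2\alpha}.
$$
By (5.5), $\mathcal Pf$ is the sum over these correctors of
$$
B(uu_x,u)+B(u,uu_x)-a\partial_xB(u,u)-\tfrac12a_xB(u,u).
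$$
Write $\mathcal Pf=F_1+F_2$, according to whether $N_1\sim N$ or $N_1\gg N$. In the first case, at least one input has frequency $\sim N$. In the second, both inputs have frequency $\sim N_1$. Thus (7.1) and (7.2) give
$$
\|F_1(t)\|_2\lessapprox N^{1-\frac32\alpha}Z^2,\qquad \|F_2(t)\|_1\lesssim_R\sum_{N_1\gg N}N_1^{1-2\alpha}Z\lesssim N^{1-2\alpha}Z .
$$

Use the parametrix with $h=h_1$. Since (7.1) implies (4.4), this phase satisfies (3.1). By (4.1)–(4.3), its error obeys $[r(t)]_{L^\infty_x}\lessapprox N^{1-\alpha}Z^2$. Formula (4.6) for $c=E^*f$ therefore gives
$$
\|c'-E^*F_2\|_{\ell^2}\lessapprox N^{1-\frac32\alpha}Z^2 .
$$

Divide $[0,T]$ into $O(N^\alpha)$ intervals $J$ with $|J|\le N^{-\alpha}$ and $\int_JZ^2\le N^{-\alpha}\|Z\|_{L^2}^2$. Apply Lemma 4(a) and (b) on each. For $F_2$, use the kernel bound in (b) and Young's inequality in time. Since $N^{1-2\alpha}$ absorbs the logarithms,
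$$
\|f\|_{L^4_JL^\infty}\lesssim_RN^{\frac{1-\alpha}4-\frac\alpha2}\big(1+\|Z\|_{L^2}^2\big)+N^{\frac12-\alpha}\|F_2\|_{L^4_JL^1}.
$$
Summing fourth powers gives
$$
\|u_N\|_{L^4L^\infty}\lesssim_RN^{(1-2\alpha)/4}\big(1+\|Z\|_{L^4}^2\big).
$$
Hence, for every $M\ge N_0(R)$,
$$
\|Z\|_{L^4}\le C(R)T^{1/4}M^{1/2}+C(R)M^{(1-2\alpha)/4}\big(1+\|Z\|_{L^4}^2\big).
$$
Choose $M$ large and then $T$ small. A continuity argument finishes the proof. ∎

**Lemma 9.** *Assume (7.1), and let $s>\frac{1-\alpha}2$. Then*
$$
\|u(t)\|_{H^s}^2\le C(R)\|u_0\|_{H^s}^2\exp\Big(C(R)\int_0^tZ^3\Big).
$$

*Proof.* Write $\Lambda_k(m)=\sum_{\xi_1+\dots+\xi_k=0}m(\xi)\prod_j\hat u(\xi_j)$, where all frequencies are nonzero. For fixed large $N$, set
$$
m_3=-\frac{\sum_{j=1}^3\xi_j\chi_N(\xi_j)^2}{3\sum_{j=1}^3\omega(\xi_j)} .
$$
This function is even and symmetric, and it vanishes unless $N_1\gtrsim N$. On the plane $\xi_1+\xi_2+\xi_3=0$ its numerator has size $N_3$. Thus $m_3$ has size $N_1^{-\alpha}\lesssim N^{-\alpha}$ on each dyadic region.

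Equation (2.1) gives
$$
\frac d{dt}\big(\|u_N\|_2^2+\Lambda_3(m_3)\big)=\frac i4\Lambda_4(\mathcal M),\qquad \mathcal M=\mathcal M_{12}+\mathcal M_{13}+\mathcal M_{14},
$$
where
$$
\mathcal M_{12}=\xi_{12}\big[m_3(\xi_{12},\xi_3,\xi_4)-m_3(\xi_{34},\xi_1,\xi_2)\big]
$$
and the other two terms are obtained by permuting indices. We set $\mathcal M_{12}=0$ when $\xi_{12}=0$. Since $m_3$ is even and symmetric, each of the three terms vanishes whenever $\xi_{12}\xi_{13}\xi_{14}=0$.

We claim that on the integer hyperplane $\mathcal M=4\Omega m_4$, where each dyadic piece of $m_4$ is the restriction of the Fourier transform of a measure of mass
$$
O\big((NN_1)^{-\alpha}\log N_1\big).\tag{7.3}
$$
Only pieces with $N_1\gtrsim N$ occur. Order the variables so that $|\xi_j|\sim N_j$. The logarithm comes from decomposing the first argument of $m_3$ dyadically. We repeatedly use the following consequence of the fundamental theorem of calculus: a function that is smooth at scale $K$ in a coordinate, and vanishes where that coordinate does, can be divided by the coordinate at a cost $K^{-1}$.

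*Case 1: $N_1\gg N_3$.* Here
$$
\frac{\Omega}{\xi_{12}}=\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_{12}}-\frac{\omega(\xi_3)+\omega(\xi_4)}{\xi_{34}}
$$
has size $N_1^\alpha$ and modulus $\sim N_1^\alpha$. The quotient $\mathcal M_{12}/\xi_{12}$ has mass $O(N^{-\alpha}\log N_1)$.

Put $\tilde m(\xi,\eta)=m_3(\xi,-\xi-\eta,\eta)$. Then $\mathcal M_{13}+\mathcal M_{14}$ is the sum of
$$
\xi_{13}\big[\tilde m(\xi_{13},\xi_4)-\tilde m(\xi_1,\xi_4)\big]+(\xi_3-\xi_4)\tilde m(\xi_1,\xi_4)
$$
and the same expression with the indices $3$ and $4$ exchanged. As a function of $(\xi_1,\xi_3,\xi_4)$, this sum has size $N_3N_1^{-\alpha}$ and vanishes on $\xi_{34}=0$. Its quotient by $\xi_{12}=-\xi_{34}$ therefore has size $N_1^{-\alpha}$. This proves (7.3) in this case.

*Case 2: $N_1\sim N_3\gg N_4$.* Here $\mathcal M$ has mass $O(N_1N^{-\alpha}\log N_1)$, and (7.3) follows from Lemma 3.

*Case 3: $N_1\sim N_4$.* On the part of the real hyperplane where all $\xi_j\ne0$, we have
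$$\Omega=\xi_{12}\xi_{13}\xi_{14}\,\Theta,$$
with $\Theta$ smooth, nonvanishing and homogeneous of degree $\alpha-2$. If three frequencies have the same sign, this follows from strict superadditivity of $\omega$. Otherwise, by symmetry, we may assume $\xi_1,\xi_3>0>\xi_2,\xi_4$. Then $\xi_{13}>0$ and
$$
\Omega=\xi_{12}\xi_{14}\int_0^1\!\!\int_0^1\omega''(\xi_1-t_1\xi_{12}-t_2\xi_{14})\,dt_1dt_2,
$$
where the argument of $\omega''$ stays positive. Thus $1/\Theta$ has size $N_1^{2-\alpha}$.

In the coordinates $(\xi_{12},\xi_{13},\xi_{14})$, the function $\chi_L(\xi_{12})\mathcal M_{12}/\xi_{12}$ is smooth at scales $(L,N_1,N_1)$, with amplitude $N_1^{-\alpha}$. It vanishes on $\xi_{13}=0$ and on $\xi_{14}=0$, so division by $\xi_{13}\xi_{14}$ costs $N_1^{-2}$. Summing over $1\le L\lesssim N_1$, and treating $\mathcal M_{13}$ and $\mathcal M_{14}$ in the same way, proves (7.3).

Now define
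$$\mathcal I_N=\|u_N\|_2^2+\Lambda_3(m_3)+\Lambda_4(m_4).$$
The quartic terms in its time derivative cancel. What remains is $\Lambda_4(m_4)$ with one factor at a time replaced by $\frac12\partial_x(u^2)$. Put the two highest factors in $L^2$ and the other two in $L^\infty$. By (7.2), (7.3) and $2s>1-\alpha$,
$$
\begin{aligned}
\Big|\frac{d\mathcal I_N}{dt}\Big|&\lesssim\sum_{N_1\gtrsim N}(\log N_1)^3N^{-\alpha}N_1^{1-\alpha-2s}Z^3\|u\|_{H^s}^2\\
&\lesssim(\log N)^3N^{1-2\alpha-2s}Z^3\|u\|_{H^s}^2 .
\end{aligned}
$$
The same Hölder inequality, with $\|u_K\|_\infty\lesssim RK^{(1-\alpha)/2}$, gives
$$
|\Lambda_3(m_3)|+|\Lambda_4(m_4)|\lesssim_R(\log N)^3N^{1-2\alpha-2s}\|u\|_{H^s}^2 .
$$
Since $\alpha>\frac12$, both bounds are summable in $N$ after multiplication by $N^{2s}$. For $M=M(R)$ large, the quantity
$$
\mathcal I=M^{2s}\|u\|_2^2+\sum_{N\ge M}N^{2s}\mathcal I_N
$$
therefore satisfies $\mathcal I\sim_R\|u\|_{H^s}^2$ and $|\mathcal I'|\lesssim_RZ^3\mathcal I$. Gronwall's inequality finishes the proof. ∎

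The bound (7.1) holds throughout the lifespan. We may therefore apply Lemmas 8 and 9 on consecutive intervals of length $T(R)$. For smooth solutions this gives
$$\|u(t)\|_{H^s}\le Ce^{Ct}\|u_0\|_{H^s}.$$
Since $s>\frac34(1-\alpha)=s_*(\alpha)$, Theorem 1 can be iterated with a uniform time step on any bounded time interval. Because $s\ge\frac\alpha2$, the constants are uniform on bounded subsets of $H^s$. The solution map thus extends continuously to every time interval, and the exponential bound passes to the limit. This proves Theorem 2. ∎

## References

1. A. Ai, G. Liu, *The dispersion generalized Benjamin–Ono equation*, arXiv:2407.01472.
2. A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011).
3. N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004).
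4. M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003).
6. S. W. Graham, G. Kolesnik, *Van der Corput's Method of Exponential Sums*, Cambridge University Press, 1991.
7. Z. Guo, S. Kwon, T. Oh, *Poincaré–Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS*, Comm. Math. Phys. 322 (2013).
8. S. Herr, A. D. Ionescu, C. E. Kenig, H. Koch, *A para-differential renormalization technique for nonlinear dispersive equations*, Comm. Partial Differential Equations 35 (2010).
9. M. Ifrim, D. Tataru, *Well-posedness and dispersive decay of small data solutions for the Benjamin–Ono equation*, Ann. Sci. Éc. Norm. Supér. 52 (2019).
10. N. Jöckel, *Well-posedness of the periodic dispersion-generalized Benjamin–Ono equation in the weakly dispersive regime*, Nonlinearity 37 (2024), 085002.
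11. T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448 (1975).
12. T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988).
13. C. Klein, J.-C. Saut, *A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation*, Phys. D 295–296 (2015).
14. H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003).
15. L. Molinet, D. Pilod, S. Vento, *Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation*, arXiv:2506.17801.
16. T. Tao, *Global well-posedness of the Benjamin–Ono equation in $H^1(\mathbb R)$*, J. Hyperbolic Differ. Equ. 1 (2004).
17. T. Tao, A. Vargas, L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).
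18. D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients II*, Amer. J. Math. 123 (2001).
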